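\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathptmx}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Rep}{\mathfrak{R}}
\newcommand{\am}{\alpha_{\max}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[A short proof of the dimension trichotomy]{A short proof of the dimension trichotomy for one-dimensional random walks with reflective boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gr\"oger, Jaerisch and Kesseb\"ohmer on $\Z$- and $\N$-extensions of expanding interval maps with at most countably many full branches. An elementary separation lemma produces a finite set of words of equal length, equal displacement and total weight greater than one. Concatenating these words gives all lower bounds at once: for the Gurevich pressure and for the dimensions of the recurrent and transient sets, with or without reflection. The dimension trichotomy then follows from the ergodic theorem for a single Gibbs measure.
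\end{abstract}

\keywords{Transient dynamics, skew-products, Gurevich pressure, dimension gap, random walk, reflective boundary.}
\subjclass[2020]{37E05, 37D35, 60J10, 28A80}
\maketitle

\section{Introduction}

An expanding interval map with an integer step attached to each branch drives a walk on $\Z$, or on $\N=\{0,1,2,\ldots\}$ if the walk is reflected at the origin. Such systems include the piecewise linear models of induced unimodal maps studied in \cite{SV97,BT12}. Their recurrent points may form a set of smaller Hausdorff dimension than the repeller. Gr\"oger, Jaerisch and Kesseb\"ohmer \cite{GJK26} determined when this dimension gap occurs. Their main theorem, restated below as Theorem~\ref{thm:trichotomy}, divides the reflected systems into lean, balanced and black hole cases, in analogy with the work of Avila and Lyubich \cite{AL08} on Feigenbaum Julia sets.

The proof in \cite{GJK26} has several stages. It starts from the theory of $\Z$-extensions with finitely many branches in \cite{GJK22}, which uses a tilted Gibbs measure of zero drift and Atkinson's recurrence theorem \cite{Atk76}. It passes to infinitely many branches by Sarig's approximation theorem \cite{Sar99}. The boundary is handled by a pathwise comparison with the free walk, the law of the iterated logarithm and the Borel--Cantelli lemma. The drift criterion needs the variational principle and the tightness of a family of Gibbs measures. In related work, Sharp \cite{Sha25} treats the pressure of group extensions over countable alphabets, using an exponential moment condition to identify it with a tilted pressure. The sequel \cite{JK26} studies positive escape rates for reflected systems with finitely many branches.

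The purpose of this paper is to prove the trichotomy, the two accompanying dimension theorems and the variational formul\ae\ for the pressure without these tools. The lower bounds all come from Lemma~\ref{lem:separation}, which treats finite and infinite alphabets alike. The upper bounds all come from inserting an exponential tilt into a sum over words. The boundary enters only through the sign of the admissible tilts. Beyond standard facts such as bounded distortion and the mass distribution principle, we use only the existence of one ergodic Gibbs measure and Birkhoff's theorem. For completeness we also derive the phase transition criterion of \cite{GJK26}; there the argument is a condensed form of the original one.

The ideas have classical sources. Lemma~\ref{lem:separation} is a lattice version of the proof of Cram\'er's theorem by superadditivity and convex duality, due to Lanford \cite{Lan73} and Bahadur and Zabell \cite{BZ79}. The closest account is that of Cerf and Petit \cite{CP11}, who also truncate and remove a polynomial factor by taking powers. Minimisation over a dual cone appears for independent steps in \cite{GR16}. Bounding dimension from below by finite subsystems is standard \cite{BJ97,MU03}, and Lemma~\ref{lem:escape} is a special case of a theorem of Kesten \cite{Kes75}.

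\section{Exposition of main results}

\subsection{Skew-periodic interval maps and recurrent sets}

Let $(J_i)_{i\in I}$ be a finite or countable family of at least two disjoint open subintervals of $(0,1)$. Let $F_0$ map each $J_i$ onto $(0,1)$, with a $C^2$-extension to $\overline{J_i}$, and assume that $\inf|F_0'|>1$ and $\sup|F_0''|/(F_0')^2<\infty$. The \emph{repeller} $\Rep_0$ consists of the points at which all iterates of $F_0$ are defined. We write $\varphi\coloneqq-\log|F_0'|$ and $S_ng\coloneqq\sum_{j<n}g\circ F_0^j$.

For a word $w=w_1\cdots w_n\in I^n$ of length $|w|=n$, let $h_w$ be the corresponding inverse branch of $F_0^n$, extended to $[0,1]$. Put $J_w\coloneqq h_w((0,1))$ and $[w]\coloneqq J_w\cap\Rep_0$. We call $g:\Rep_0\to\R$ a \emph{potential} if
\[
D_g\coloneqq\sup_w\sup_{x,y\in[w]}\exp\big(S_{|w|}g(x)-S_{|w|}g(y)\big)<\infty .
\]
By the usual distortion estimates, $\varphi$ is a potential, and so is every function that is H\"older continuous on the sets $[i]$, uniformly in $i$. The \emph{pressure} of $g$ is
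\[
\PP(g)\coloneqq\lim_{n\to\infty}\frac1n\log\sum_{w\in I^n}\inf_{[w]}\e^{S_ng}\in(-\infty,\infty].
\]

Fix a \emph{step length function} $\psi:I\to\Z$ with $\inf\psi=-1$ and $\sup\psi>0$, and a \emph{reflexion rule} $\psi_1:I\to\N$ with $\psi_1\ge\psi$. We also regard $\psi$ as a function on $\Rep_0$, equal to $\psi(i)$ on $[i]$. For $x\in[i]$ and an integer \emph{level} $\ell$ define
\[
F_\Z(x+\ell)\coloneqq F_0(x)+\ell+\psi(i),\qquad
F_\N(x+\ell)\coloneqq F_0(x)+\begin{cases}\ell+\psi(i),&\ell\ge1,\\ \psi_1(i),&\ell=0.\end{cases}
\]
With $0$ also denoting the set $\{0\}$, we have for each $\HH\in\{0,\N,\Z\}$ a map $F_\HH$ on $\Rep_\HH\coloneqq\Rep_0+\HH$. Its \emph{recurrent}, \emph{uniformly recurrent} and \emph{transient sets} are
\begin{gather*}
R(F_\HH)\coloneqq\{x:\liminf_n|F_\HH^nx|<\infty\},\qquad R_u(F_\HH)\coloneqq\{x:\sup_n|F_\HH^nx|<\infty\},\\
T^\pm(F_\HH)\coloneqq\{x:F_\HH^nx\to\pm\infty\}.
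\end{gather*}
We say that $F_\HH$ has a \emph{dimension gap} if $\dim_HR(F_\HH)<\dim_H\Rep_\HH$.

Let $\Per_n(F_\HH)$ be the set of fixed points of $F_\HH^n$ in $\Rep_\HH$. Fix $i\in I$ and $\ell\in\HH$, and put
\[
\Pi_n(g,\HH)\coloneqq\sum_{x\in[i]:\ x+\ell\in\Per_n(F_\HH)}\e^{S_ng(x)}.
\]
The \emph{Gurevich pressure} and the \emph{critical exponent} are
\[
\PP(g,\HH)\coloneqq\limsup_{n\to\infty}\frac1n\log\Pi_n(g,\HH),\qquad
\delta_\HH\coloneqq\inf\Big\{s\ge0:\sum_{n\ge1}\Pi_n(s\varphi,\HH)<\infty\Big\}.
\]
We will see that neither depends on $i$ or $\ell$, and that $\delta_\HH=\dim_HR(F_\HH)$. In particular, $\delta_0=\dim_H\Rep_0=\dim_H\Rep_\HH$.

\subsection{Dimension gaps and transient sets}\label{subsec:gaps}

In this subsection $F_0$ is assumed to be \emph{strongly regular}: there is $s_*>0$ with $0<\PP(s_*\varphi)<\infty$. Let $\mu\coloneqq\mu_{\delta_0\varphi}$ be the invariant Gibbs measure of $\delta_0\varphi$ on $\Rep_0$ (see Section~\ref{subsec:gibbs}), and define the \emph{drift}
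\[
\am\coloneqq\int\psi\dd\mu\in[-1,\infty].
\]
We will refer to the moment condition
\begin{equation}\label{eq:M}
\sum_{x\in\Per_1(F_0)}\e^{\delta_0\varphi(x)+q\psi(x)}<\infty\quad\text{for some }q>0.\tag{M}
\end{equation}
The next three statements are Theorems 2.4--2.6 of \cite{GJK26}. The bound $\sup(\psi_1-\psi)<\infty$ assumed there will not be needed.

\begin{thm}\label{thm:gap}
The map $F_\Z$ has a dimension gap precisely when $\am>0$, or when $\am<0$ and \eqref{eq:M} holds.
\end{thm}

\begin{thm}\label{thm:transient}
The set $T^-(F_\N)$ is empty, $\dim_HT^+(F_\N)=\dim_HT^+(F_\Z)$, and
\[
\dim_HT^\pm(F_\Z)=\begin{cases}\delta_0,&\pm\am\ge0,\\ \delta_\Z,&\pm\am<0.\end{cases}
\]
\end{thm}

\begin{thm}[Trichotomy]\label{thm:trichotomy}
If $\am\ge0$ then $\delta_\N=\delta_\Z$, and if $\am<0$ then $\delta_\N=\delta_0$. Moreover:
\begin{description}
\item[Lean case] $\dim_HR(F_\N)>\dim_HT^+(F_\N)$ if and only if $\am<0$ and \eqref{eq:M} holds.
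\item[Balanced case] $\dim_HR(F_\N)=\dim_HT^+(F_\N)$ if and only if either $\am=0$, or $\am<0$ and \eqref{eq:M} fails.
\item[Black hole case] $\dim_HR(F_\N)<\dim_HT^+(F_\N)$ if and only if $\am>0$. This is also equivalent to $F_\N$ having a dimension gap, and to $\mu(T^+(F_\N))=1$.
\end{description}
In the lean and balanced cases, $\mu(R(F_\N))=1$.
\end{thm}

\subsection{Gurevich pressure and phase transitions}

By a \emph{cone} we mean one of the four sets
\[
Q_0\coloneqq\{0\},\qquad Q_\N=Q_-\coloneqq\R_{\le0},\qquad Q_+\coloneqq\R_{\ge0},\qquad Q_\Z\coloneqq\R .
\]
For a cone $Q$ let
\[
s(Q)\coloneqq\inf\{s\ge0:\PP(s\varphi+q\psi)\le0\text{ for some }q\in Q\}.
\]
The following theorem needs no regularity assumption. Its first part contains the variational formul\ae\ of \cite{GJK26}.

\begin{thm}\label{thm:formulae}
Let $\HH\in\{0,\N,\Z\}$.
\begin{enumerate}
\item For every potential $g$ we have $\PP(g,\HH)=\min_{q\in Q_\HH}\PP(g+q\psi)$.
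\item We have $\dim_HR_u(F_\HH)=\dim_HR(F_\HH)=\delta_\HH=s(Q_\HH)$.
\item We have $\dim_HT^\pm(F_\Z)=s(Q_\pm)$ and $\dim_HT^+(F_\N)=s(Q_+)$.
\end{enumerate}
\end{thm}

For the last statement, let $\cov_g(f_1,f_2)$ be the \emph{asymptotic covariance}, that is, the limit of $1/n$ times the covariance of $S_nf_1$ and $S_nf_2$ under the Gibbs measure $\mu_g$. In \cite{GJK26} this quantity is displayed as a one-sided series of correlations. It enters the proof there as a mixed second derivative of the pressure, which is the limit just described.

\begin{thm}[{\cite[Theorem 2.7]{GJK26}}]\label{thm:phase}
Let $s_0>s_1>0$ and $q_0>0$ satisfy $\PP(s_1\varphi+q_0\psi)<\infty$ and $\int\psi\dd\mu_{s_0\varphi}=0$. Then $s\mapsto\PP(s\varphi,\N)$ is $C^1$ near $s_0$. It has a second-order phase transition at $s_0$, meaning that it is not twice differentiable there, if and only if $\cov_{s_0\varphi}(\varphi,\psi)\ne0$.
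\end{thm}

\section{Applications and examples}

In both examples the branches are affine, the intervals $J_k$, $k\ge1$, have total length one, and $\psi(k)=k-2$. Thus $\delta_0=1$ and $\mu$ is Lebesgue measure.

\subsection{The L\"uroth family}

Let $|J_k|=(1-\lambda)\lambda^{k-1}$ with $0<\lambda<1$. Then $\am=(2\lambda-1)/(1-\lambda)$ and \eqref{eq:M} holds, so the three cases are $\lambda<1/2$, $\lambda=1/2$ and $\lambda>1/2$. With $y=\e^q$, the inequality $\PP(s\varphi+q\psi)\le0$ reads $\lambda^sy^2-y+(1-\lambda)^s\le0$. It has a positive solution exactly when $4\lambda^s(1-\lambda)^s\le1$. Hence $\delta_\Z=-\log4/\log(\lambda(1-\lambda))$, the value found in \cite{SV97,BT12}.

\subsection{Zero drift with infinite variance}

Let $|J_k|=ck^{-3}$ for $k\ge2$ and $|J_1|=c\sum_{k\ge2}(k-2)k^{-3}$, where $c$ normalises the total length. The system is strongly regular and $\am=0$, so it is balanced and almost every point is recurrent. Here $\psi\notin L^2(\mu)$, so the usual law of the iterated logarithm does not apply. Lemma~\ref{lem:escape} needs no second moment.

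\section{Thermodynamic formalism for the extensions}

\subsection{Words, weights and levels}

The \emph{displacement} and the \emph{weight} of a word $w$ are
\[
\psi(w)\coloneqq\sum_j\psi(w_j),\qquad m_g(w)\coloneqq\inf_{[w]}\e^{S_{|w|}g}>0.
\]
The weight $m_g(W)$ of a set of words is the sum of the weights of its elements, and $W^r$ is the set of concatenations of $r$ words from $W$. We have $m_{g+q\psi}(w)=\e^{q\psi(w)}m_g(w)$ and $D_{g+q\psi}=D_g$. Infima are supermultiplicative,
\begin{equation}\label{eq:super}
m_g(ww')\ge m_g(w)\,m_g(w'),
\end{equation}
while the corresponding suprema are submultiplicative and at most $D_g$ times larger. By Fekete's lemma the limit $\PP(g)$ exists, and
\begin{equation}\label{eq:fekete}
m_g(I^n)\le\e^{n\PP(g)}\le D_g\,m_g(I^n)\qquad(n\ge1).
\end{equation}
By H\"older's inequality, $\PP$ is convex. By bounded distortion and the mean value theorem, $|J_w|\asymp m_\varphi(w)$. In particular $\PP(\varphi)\le0$, so $s(Q)\le1$. Since $\sup\varphi<0$, the definition of $s(Q)$ gives
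\begin{equation}\label{eq:threshold}
\begin{aligned}
s>s(Q)&\implies\PP(s\varphi+q\psi)<0\ \text{ for some }q\in Q,\\
0\le s<s(Q)&\implies\PP(s\varphi+q\psi)>0\ \text{ for all }q\in Q.
\end{aligned}
\end{equation}

Given $\HH$, write $\ell\cdot w$ for the level of $F_\HH^{|w|}(x+\ell)$, where $x\in[w]$. For $\HH=\Z$ this is $\ell+\psi(w)$. For $\HH=\N$ we have
\begin{equation}\label{eq:level}
\ell\cdot w\ge\ell+\psi(w),\quad\text{with equality if no step is taken from level }0.
\end{equation}
Fix letters $d$ and $u$ with $\psi(d)=-1$ and $\psi(u)\ge1$. Any level can be led to any other by a word of the form $u\cdots ud\cdots d$.

For a cone $Q$ let $Q^*\coloneqq\{k\in\Z:qk\ge0\text{ for all }q\in Q\}$, so that
\[
Q_0^*=\Z,\qquad Q_-^*=\Z_{\le0},\qquad Q_+^*=\Z_{\ge0},\qquad Q_\Z^*=\{0\}.
\]
A \emph{block} is a finite non-empty set $W$ of words with a common length and a common displacement $\psi(W)$.

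\begin{lem}\label{lem:bounded}
If $W$ is a block with $\psi(W)\in Q_\HH^*$ and $\ell\in\HH$, then the set of levels $\ell\cdot w$ with $w\in W^r$, $r\ge1$, is finite.
\end{lem}

\begin{proof}
For $\HH=0$ and $\HH=\Z$ these levels all equal $\ell$. Let $\HH=\N$ and let $n$ be the length of the words in $W$. By \eqref{eq:level} and $\psi\ge-1$, a word of $W$ does not raise any level that is at least $n$. From the levels below $n$, the words of $W$ lead to only finitely many levels.
\end{proof}

\subsection{The separation lemma}

\begin{lem}\label{lem:separation}
Let $g$ be a potential and $Q$ a cone. If $\PP(g+q\psi)>0$ for all $q\in Q$, then there is a block $W$ with $\psi(W)\in Q^*$ and $m_g(W)>1$.
\end{lem}

\begin{proof}
Let $Z_{n,k}$ be the $g$-weight of the set of all words of length $n$ and displacement $k$. Suppose that there is no such block. Then $Z_{n,k}\le1$ for all $n\ge1$ and $k\in Q^*$, and in particular for $k=0$.

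For $k,l\ge1$, concatenate $l$ words of displacement $k$ with $k$ words of displacement $-l$. By \eqref{eq:super},
\[
(Z_{n,k})^l\,(Z_{n',-l})^k\le Z_{ln+kn',0}\le1
\]
whenever both factors are non-zero. With $\log0=-\infty$, this says that
\[
a\coloneqq\sup_{n,l\ge1}\frac{\log Z_{n,-l}}{l}\ \le\ \inf_{n,k\ge1}\frac{-\log Z_{n,k}}{k}\eqqcolon b .
\]
The letters $d$ and $u$ show that $a>-\infty$ and $b<\infty$. Let $q$ be the point of $[a,b]$ nearest to $0$. If $Q\subset\R_{\le0}$, then $Q^*\supset\Z_{\le0}$, so $a\le0$ and $q\le0$. Likewise, if $Q\subset\R_{\ge0}$, then $b\ge0$ and $q\ge0$. Thus $q\in Q$, and
\[
\e^{qk}Z_{n,k}\le1\qquad\text{for all }n\ge1,\ k\in\Z .
\]

Now let $V\subset I^n$ be finite and non-empty, and put $c\coloneqq\max_{w\in V}|\psi(w)|$. For every $r\ge1$,
\[
m_{g+q\psi}(V)^r\le m_{g+q\psi}(V^r)\le\sum_{|k|\le cr}\e^{qk}Z_{nr,k}\le2cr+1 .
\]
Letting $r\to\infty$ gives $m_{g+q\psi}(V)\le1$. Hence $m_{g+q\psi}(I^n)\le1$ for all $n$, so $\PP(g+q\psi)\le0$. This contradicts the hypothesis.
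\end{proof}

\subsection{Pressure and dimension}

\begin{proof}[Proof of Theorem~\ref{thm:formulae}\,(1)]
A point counted in $\Pi_n(g,\HH)$ is the unique fixed point of $h_w$ for some $w\in I^n$ with $\ell\cdot w=\ell$. Such a word has $\psi(w)\in Q_\HH^*$; for $\HH=\N$ this is \eqref{eq:level}. For $q\in Q_\HH$ we therefore get $\Pi_n(g,\HH)\le D_g\,m_{g+q\psi}(I^n)$, and so $\PP(g,\HH)\le\PP(g+q\psi)$.

It remains to find $q\in Q_\HH$ with equality. Choose $v\in I^2$ with $\overline{J_v}\subset(0,1)$; all but at most two of the words in $I^2$ qualify. If $w$ begins with $iv$, then $h_w$ maps $[0,1]$ into $(0,1)$, so its fixed point lies in $[w]$. If also $\ell\cdot w=\ell$, this point is counted in $\Pi_{|w|}(g,\HH)$. Such words exist, so $\PP(g,\HH)>-\infty$. If $\PP(g,\HH)=\infty$ there is nothing to prove. Otherwise we subtract a constant from $g$ and assume that $\PP(g,\HH)=0$.

Suppose that $\PP(g+q\psi)>0$ for all $q\in Q_\HH$. Take a block $W\subset I^n$ from Lemma~\ref{lem:separation} and put $\rho\coloneqq m_g(W)>1$. By Lemma~\ref{lem:bounded}, there is a finite set $\Gamma$ of words such that for each $r\ge1$ and $w\in W^r$ some $\gamma\in\Gamma$ satisfies $\ell\cdot ivw\gamma=\ell$. For given $r$, one $\gamma$ serves a subset of $W^r$ of weight at least $\rho^r/\card\Gamma$. By \eqref{eq:super},
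\[
\Pi_{nr+3+|\gamma|}(g,\HH)\ge m_g(iv)\,m_g(\gamma)\,\rho^r/\card\Gamma .
\]
Letting $r\to\infty$ gives $\PP(g,\HH)\ge(\log\rho)/n>0$, a contradiction.
\end{proof}

For the dimensions we need the usual two estimates. Let $\Lambda_W$ be the set of points of $\Rep_0$ whose itinerary is an infinite concatenation of words from the block $W$, and let
\[
X_Q\coloneqq\{x\in\Rep_0:\limsup_n\,qS_n\psi(x)>-\infty\text{ for all }q\in Q\}.
\]

\begin{lem}\label{lem:dimension}
We have $\dim_HX_Q\le s(Q)$. If $s>0$ and $W$ is a block with $m_{s\varphi}(W)>1$, then $\dim_H\Lambda_W\ge s$.
\end{lem}

\begin{proof}
Let $s>s(Q)$ and choose $q\in Q$ with $\PP(s\varphi+q\psi)<0$. For $c,N\in\N$, the points with $qS_n\psi\ge-c$ infinitely often are covered by the intervals $J_w$ with $|w|\ge N$ and $q\psi(w)\ge-c$. By \eqref{eq:fekete}, this cover satisfies
\[
\sum|J_w|^s\ll\e^c\sum_{n\ge N}\e^{n\PP(s\varphi+q\psi)}\longrightarrow0\qquad(N\to\infty).
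\]
Taking the union over $c$ proves the first claim.

For the second, choose words of $W$ independently with probabilities $m_{s\varphi}(w)/m_{s\varphi}(W)$, and let $\nu$ be the law of the point they code. By \eqref{eq:super}, a prefix $w\in W^r$ has probability at most $m_{s\varphi}(w)\ll|J_w|^s$. Given a short interval $U$, stop each sequence at its first prefix $w\in\bigcup_rW^r$ with $|J_w|\le|U|$. The resulting intervals $J_w$ are disjoint and, as $W$ is finite, have length comparable to $|U|$. Only boundedly many of their closures meet $U$, so $\nu(U)\ll|U|^s$. In particular, the countably many endpoints of the intervals $J_w$ form a null set, so $\nu(\Lambda_W)=1$. The mass distribution principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulae}\,(2) and (3)]
By part (1) and \eqref{eq:threshold}, $\PP(s\varphi,\HH)$ is negative for $s>s(Q_\HH)$ and positive for $0\le s<s(Q_\HH)$. The root test gives $\delta_\HH=s(Q_\HH)$.

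Let $E^\pm\coloneqq\{x\in\Rep_0:S_n\psi(x)\to\pm\infty\}$. An $F_\N$-orbit tending to $+\infty$ visits level $0$ only finitely often. Hence, using \eqref{eq:level} for $F_\N$,
\begin{equation}\label{eq:sets}
T^\pm(F_\Z)=E^\pm+\Z,\qquad T^+(F_\N)=E^++\N,\qquad R(F_\HH)\subset X_{Q_\HH}+\HH .
\end{equation}
Since $E^\pm\subset X_{Q_\pm}$, Lemma~\ref{lem:dimension} gives all the upper bounds.

For the lower bounds let $0<s<s(Q)$. By \eqref{eq:threshold} and Lemma~\ref{lem:separation}, there is a block $W$ with $\psi(W)\in Q^*$ and $m_{s\varphi}(W)>1$. For $Q=Q_\HH$, Lemma~\ref{lem:bounded} shows that $\Lambda_W\subset R_u(F_\HH)$. For $Q=Q_+$, the block $W'\coloneqq W^ru$ has positive displacement, so $\Lambda_{W'}\subset E^+$. For $Q=Q_-$, the block $W'\coloneqq W^rd$ has negative displacement, so $\Lambda_{W'}\subset E^-$. In both cases $m_{s\varphi}(W')>1$ for large $r$, by \eqref{eq:super}. Lemma~\ref{lem:dimension} now shows that each of these sets has dimension at least $s$.
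\end{proof}

\subsection{The Gibbs measure and the drift}\label{subsec:gibbs}

Assume now that $F_0$ is strongly regular. By \eqref{eq:fekete}, the decreasing function $s\mapsto\PP(s\varphi)$ is a locally uniform limit of continuous functions on $[s_*,\infty)$. Since $\delta_0=s(Q_0)$, it follows that $\delta_0>s_*$ and $\PP(\delta_0\varphi)=0$.

A H\"older potential of finite pressure on a countable full shift has a unique invariant Gibbs measure, and this measure is ergodic \cite[Theorem 2.2.4 and Corollary 2.7.5]{MU03}. For $\delta_0\varphi$ it has no atoms, so it defines an ergodic $F_0$-invariant probability measure $\mu$ on $\Rep_0$ with $\mu[w]\asymp m_{\delta_0\varphi}(w)$. Put $p(q)\coloneqq\PP(\delta_0\varphi+q\psi)$, a convex function with $p(0)=0$. By \eqref{eq:fekete}, there is $C\ge1$ such that
\begin{equation}\label{eq:mgf}
C^{-1}\e^{np(q)}\le\int\e^{qS_n\psi}\dd\mu\le C\e^{np(q)}\qquad\text{for all }n\ge1,\ q\in\R .
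\end{equation}

\begin{lem}\label{lem:drift}
For each choice of sign, the following are equivalent:
\begin{enumerate}
\item[(i)] $s(Q_\pm)<\delta_0$;
\item[(ii)] $p(q)<0$ for some $q\in Q_\pm$;
\item[(iii)] $q\am<0$ and $p(q)<\infty$ for some non-zero $q\in Q_\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:threshold}, (i) implies (ii). Conversely, if $p(q)<0$, then for small $\theta>0$ convexity gives
\[
\PP\big(((1-\theta)\delta_0+\theta s_*)\varphi+(1-\theta)q\psi\big)\le(1-\theta)p(q)+\theta\,\PP(s_*\varphi)<0,
\]
which implies (i). Jensen's inequality in \eqref{eq:mgf} gives $q\am\le p(q)$ for $q\ne0$, so (ii) implies (iii).

Assume (iii), fix $t>0$ with $C\e^{tq\am}<1$, and put $Y_n\coloneqq\exp(tqS_n\psi/n)$. Birkhoff's theorem applies since $\psi$ is bounded below, and shows that $Y_n\to\e^{tq\am}$ almost everywhere. By \eqref{eq:mgf} and convexity,
\[
\int Y_n^2\dd\mu\le C\e^{np(2tq/n)}\le C\e^{2tp(q)}\qquad(n\ge2t).
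\]
These $Y_n$ are therefore uniformly integrable, and $\int Y_n\dd\mu\to\e^{tq\am}$. For large $n$ we obtain $\e^{np(tq/n)}\le C\int Y_n\dd\mu<1$, which is (ii).
\end{proof}

\begin{lem}\label{lem:escape}
If $\am>0$ then $\mu(E^+)=1$. If $\am\le0$ then $\mu(E^+)=0$.
\end{lem}

\begin{proof}
The first claim is Birkhoff's theorem. For the second, suppose that $\mu(E^+)>0$, and let $A\coloneqq\{x:S_n\psi(x)\ge1\text{ for all }n\ge1\}$. If $x\in E^+$ and $j$ is the last time at which $S_j\psi(x)$ is minimal, then $F_0^jx\in A$. Hence $\mu(A)>0$. The times $j_0<j_1<\cdots$ at which a typical orbit visits $A$ satisfy $r/j_r\to\mu(A)$ and $S_{j_r}\psi\ge S_{j_0}\psi+r$. Dividing by $j_r$ gives $\am\ge\mu(A)>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gap}, \ref{thm:transient} and \ref{thm:trichotomy}]
Put $s_\pm\coloneqq s(Q_\pm)\le\delta_0$. By Theorem~\ref{thm:formulae} and $\R=Q_-\cup Q_+$,
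\begin{gather*}
\dim_HR(F_\N)=\delta_\N=\dim_HT^-(F_\Z)=s_-,\qquad \dim_HT^+(F_\N)=\dim_HT^+(F_\Z)=s_+,\\
\dim_HR(F_\Z)=\delta_\Z=\min\{s_-,s_+\}.
\end{gather*}
For $q<0$ we have $p(q)\le|q|<\infty$, because $\psi\ge-1$. For $q>0$, \eqref{eq:fekete} with $n=1$ shows that $p(q)<\infty$ exactly when the series in \eqref{eq:M} converges, since all but at most two of the $J_i$ contain a fixed point of $F_0$. Lemma~\ref{lem:drift} therefore gives the following table.
\[
\begin{array}{l|c|c|l}
 & s_- & s_+ & \text{case}\\ \hline
\am<0\text{ and \eqref{eq:M} holds} & \delta_0 & \delta_\Z<\delta_0 & \text{lean}\\
\am=0,\text{ or }\am<0\text{ and \eqref{eq:M} fails} & \delta_0=\delta_\Z & \delta_0=\delta_\Z & \text{balanced}\\
\am>0 & \delta_\Z<\delta_0 & \delta_0 & \text{black hole}
\end{array}
\]
Every assertion about dimensions and critical exponents can be read off from it, and $T^-(F_\N)$ is trivially empty. The assertions about $\mu$ follow from Lemma~\ref{lem:escape} and \eqref{eq:sets}, because $R(F_\N)$ is the complement of $T^+(F_\N)$ in $\Rep_\N$.
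\end{proof}

\subsection{Second-order phase transition}

Write $P(s,q)\coloneqq\PP(s\varphi+q\psi)$. This subsection alone uses perturbation theory, in the following form \cite[Sections 2.6 and 4.8]{MU03}. In the interior of the region where it is finite, $P$ is real-analytic, with
\[
\partial_qP=\int\psi\dd\mu_g,\qquad\partial_s\partial_qP=\cov_g(\varphi,\psi),\qquad\partial_q^2P=\cov_g(\psi,\psi),\qquad g=s\varphi+q\psi .
\]
The last quantity is positive unless $\psi$ is cohomologous to a constant on the full shift. That is excluded here, since $\psi(d)\ne\psi(u)$.

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
As $\varphi<0$ and $\psi\ge-1$, the function $P$ is finite for $s\ge s_1$ and $q\le q_0$, hence near $(s_0,0)$. By the implicit function theorem, $P(s,\cdot)$ has an analytic minimiser $q(s)$ for $s$ near $s_0$, with $q(s_0)=0$ and
\[
q'(s_0)=-\cov_{s_0\varphi}(\varphi,\psi)/\cov_{s_0\varphi}(\psi,\psi).
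\]
Taylor's formula gives $P(s,0)-P(s,q(s))=B(s)q(s)^2$ with $B$ analytic and positive. By convexity and Theorem~\ref{thm:formulae}\,(1),
\[
\PP(s\varphi,\N)=P(s,0)-B(s)\min\{q(s),0\}^2 .
\]
The subtracted term is $C^1$. Its one-sided second derivatives at $s_0$ are $0$ and $2B(s_0)q'(s_0)^2$, and these differ exactly when $q'(s_0)\ne0$.
\end{proof}

\begin{thebibliography}{GJK26}

\bibitem[Atk76]{Atk76} G. Atkinson. Recurrence of co-cycles and random walks. \emph{J. London Math. Soc. (2)} 13 (1976), 486--488.

\bibitem[AL08]{AL08} A. Avila and M. Lyubich. Hausdorff dimension and conformal measures of Feigenbaum Julia sets. \emph{J. Amer. Math. Soc.} 21 (2008), 305--363.

\bibitem[BZ79]{BZ79} R. R. Bahadur and S. L. Zabell. Large deviations of the sample mean in general vector spaces. \emph{Ann. Probab.} 7 (1979), 587--621.

\bibitem[BJ97]{BJ97} C. J. Bishop and P. W. Jones. Hausdorff dimension and Kleinian groups. \emph{Acta Math.} 179 (1997), 1--39.

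\bibitem[BT12]{BT12} H. Bruin and M. Todd. Transience and thermodynamic formalism for infinitely branched interval maps. \emph{J. London Math. Soc. (2)} 86 (2012), 171--194.

\bibitem[CP11]{CP11} R. Cerf and P. Petit. A short proof of Cram\'er's theorem in $\R$. \emph{Amer. Math. Monthly} 118 (2011), 925--931. arXiv:1002.3496.

\bibitem[GR16]{GR16} R. Garbit and K. Raschel. On the exit time from a cone for random walks with drift. \emph{Rev. Mat. Iberoam.} 32 (2016), 511--532. arXiv:1306.6761.

\bibitem[GJK22]{GJK22} M. Gr\"oger, J. Jaerisch and M. Kesseb\"ohmer. Thermodynamic formalism for transient dynamics on the real line. \emph{Nonlinearity} 35 (2022), 1093--1118. arXiv:1905.09077.

\bibitem[GJK26]{GJK26} M. Gr\"oger, J. Jaerisch and M. Kesseb\"ohmer. \emph{Dimension gap and phase transition for one-dimensional random walks with reflective boundary}. 2026. arXiv:2601.05698.

\bibitem[JK26]{JK26} J. Jaerisch and M. Kesseb\"ohmer. \emph{Dimension spectra of escaping sets for one-dimensional random walks with a reflecting boundary}. 2026. arXiv:2611.40728.

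\bibitem[Kes75]{Kes75} H. Kesten. Sums of stationary sequences cannot grow slower than linearly. \emph{Proc. Amer. Math. Soc.} 49 (1975), 205--211.

\bibitem[Lan73]{Lan73} O. E. Lanford. Entropy and equilibrium states in classical statistical mechanics. \emph{Lecture Notes in Physics} 20. Springer, 1973.

\bibitem[MU03]{MU03} R. D. Mauldin and M. Urba\'nski. \emph{Graph directed Markov systems}. Cambridge Tracts in Mathematics 148. Cambridge University Press, 2003.

\bibitem[Sar99]{Sar99} O. Sarig. Thermodynamic formalism for countable Markov shifts. \emph{Ergodic Theory Dynam. Systems} 19 (1999), 1565--1593.

\bibitem[Sha25]{Sha25} R. Sharp. \emph{Gurevi\v{c} pressure and equidistribution for amenable extensions of countable state Markov shifts}. 2025. arXiv:2510.15663.

\bibitem[SV97]{SV97} B. Stratmann and R. Vogt. Fractal dimensions of dissipative sets. \emph{Nonlinearity} 10 (1997), 565--577.

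\end{thebibliography}

\end{document}
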